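# Activated dynamics and avalanche size in the quantum random-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature dynamics of the quantum random-field Ising model directly on the lattice, without truncation. We compare the logarithmic relaxation time $\ln\tau_L$ of a system of size $L$ with a static quantity, the avalanche size $s_L$. We prove that $\ln\tau_L\le C(1+s_L)\ln L$ at all couplings. At weak transverse field $\Gamma$ we also prove that $\ln\tau_L\ge L^{-\epsilon}s_L$, where $\epsilon\to0$ as $\Gamma\to0$. Neither bound assumes scaling, and both apply on the critical line. Static power laws therefore force activated dynamics, with an exponent $d_f-\epsilon\le\Psi\le d_f$ set by the fractal dimension $d_f$ of avalanches. The bounds exclude the recent functional renormalization group prediction $\Psi=2\Theta+2-\eta$ in $d=3,4,5$. In three dimensions they replace $\Psi\approx4.35$ by $\Psi\approx2.95$.

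## I. Introduction

At an ordinary critical point the relaxation time is a power of the correlation length, $\tau\sim\xi^z$. Random-field magnets are believed to be much slower. Large regions have nearly degenerate configurations, and passing between them takes a time with

$$\ln\tau\sim\xi^{\Psi}.\tag{1}$$

At positive temperature $\Psi$ measures barrier heights [1,2]. At zero temperature it measures a tunneling action.

The simplest setting for the second case is the quantum random-field Ising model (QRFIM), which is relevant to LiHo$_x$Y$_{1-x}$F$_4$ [3]. Senthil [4] argued that its transition is governed by the classical random-field fixed point and obeys Eq. (1), but he left $\Psi$ undetermined. Balog, Šaravanja and Fedorenko [5] recently computed $\Psi$ from a truncated functional renormalization group flow. For a bare dynamical kernel $|\omega|^\sigma$ they obtained

$$\Psi=\sigma\Theta+2-\eta,\qquad \Theta=2+\eta-\bar\eta,\tag{2}$$

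where $\eta$ and $\bar\eta$ are the static anomalous dimensions. The lattice Hamiltonian has $\sigma=2$. We know of no other quantitative prediction, and of no proof of activated scaling at this transition.

Here we prove that (i) $\Psi$ cannot exceed the avalanche dimension $d_f$ or the space dimension $d$, which rules out Eq. (2) for the lattice model, and (ii) at weak transverse field $\Psi$ is at least $d_f-\epsilon$. The scaling of static quantities is an input, as in Ref. [5]. No assumption is made about the dynamics.

Tunneling amplitudes that are exponentially small in the number of flipped spins are familiar from individual droplets [6,7] and from perturbative avoided crossings [8]. Rigorous bottleneck bounds are known for weakly perturbed ordered magnets [9]. These results do not show that such events control a critical response, which could instead be carried by smooth modes with finite $z$. We show that rare rigid regions, acting as slow two-level detectors, make this impossible.

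Section II defines the model and states the bounds. Section III proves the upper bound. Section IV constructs the detectors, and Sec. V uses them to prove the lower bound. Section VI collects the consequences for the exponents, and Sec. VII concludes. The contour expansion is in the Appendix.

## II. Model and framework

### A. Model and observables

On the $d$-dimensional torus with $n=L^d$ sites, $d\ge2$ and $L\ge3$, let

$$H=-\sum_{\langle ij\rangle}Z_iZ_j-\Gamma\sum_iX_i-\sum_ih_iZ_i .$$

Here $X_i,Z_i$ are Pauli matrices and $\Gamma>0$. The $h_i$ are independent centered Gaussians of variance $\Delta$, with maximal density $\rho_0=(2\pi\Delta)^{-1/2}$. An overline denotes the disorder average.

The ground state $\psi$ is unique and positive in the $Z$ basis. We write $E_0$ for its energy, $\pi=\psi^2$ for its distribution, and $\omega_1\le\omega_2\le\dots$ for the excitation energies. Put $M=\sum_iZ_i$ and $m(h)=\langle M\rangle$, and define

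$$\mathcal X=\sum_i\frac{\partial m}{\partial h_i}=\sum_{k\ge1}\frac{2|M_{k0}|^2}{\omega_k},\qquad \mathcal A=\sum_{k\ge1}\frac{2|M_{k0}|^2}{\omega_k}\ln\Big(e+\frac1{\omega_k}\Big).$$

The static susceptibility and the relaxation time are

$$\chi_L=\overline{\mathcal X}/n,\qquad \ln\tau_L=\overline{\mathcal A}\,/\,\overline{\mathcal X}.\tag{3}$$

Thus $\ln\tau_L$ is the mean of $\ln(e+1/\omega)$ under the averaged spectral weight $\chi''(\omega)\,d\omega/\omega$. Conventional dynamic scaling gives $\ln\tau_L=O(\ln L)$. Senthil's scaling form for $\chi''$ gives $\ln\tau_L\sim L^\Psi$.

Let $m^{i\pm}$ be the ground-state magnetization with spin $i$ pinned to $\pm1$, that is, with $h_i\to\pm\infty$. The avalanche caused by reversing this spin, and the characteristic avalanche size, are

$$S_i=m^{i+}-m^{i-},\qquad s_L=\overline{S_i^2}/\chi_L .\tag{4}$$

Both are static quantities.

### B. Bounds on the relaxation time

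**Theorem 1.** For all $\Gamma,\Delta>0$ there is a constant $C$ such that

$$\ln\tau_L\le C\,\min\{1+s_L,\ L^d\}\,\ln L .$$

Moreover, $\omega_1\ge\exp(-CL^d\ln L)$ in every sample with $\max_i|h_i|\le n$.

**Theorem 2.** Fix $d\ge2$ and a compact interval $I\subset(0,\infty)$. There are $\Gamma_0,C_0>0$ such that, for $\Gamma\le\Gamma_0$, $\Delta\in I$ and $L\ge L_0(\Gamma)$,

$$\ln\tau_L\ge L^{-\epsilon}s_L,\qquad \epsilon=C_0\,\frac{\ln\ln(1/\Gamma)}{\ln(1/\Gamma)} .$$

In Theorem 2, $\Gamma$ stays fixed as $L\to\infty$.

### C. Correlation inequalities

The trace $\operatorname{Tr}e^{-\beta H}$ is an integral over periodic trajectories $\sigma_i(t)=\pm1$. Each jump has weight $\Gamma\,dt$, and there is a factor $\exp\int(\sum\sigma_i\sigma_j+\sum h_i\sigma_i)\,dt$. We denote the $\beta\to\infty$ path measure by $\mathbb P$. Its marginal at one time is $\pi$.

These weights satisfy the FKG lattice condition, also with time-dependent fields [10,11]. Increasing functions are therefore positively correlated. Raising a field, or reweighting by an increasing function, raises the measure stochastically.

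We also use Holley's criterion [12]: a measure $\nu$ dominates $\nu'$ if their weights obey $\nu(\xi\vee\xi')\,\nu'(\xi\wedge\xi')\ge\nu(\xi)\,\nu'(\xi')$. Both facts pass from the Trotter discretization to continuous time.

The matrix $\chi_{ij}=\partial\langle Z_i\rangle/\partial h_j$ is positive semidefinite and has nonnegative entries. Integrating over $h_i$ gives

$$c\le\chi_L\le\rho_0\,\overline{S_i},\tag{5}$$

with $c>0$ independent of $L$. For the lower bound, compare with a free spin: $\pm\langle Z_i\rangle\ge(1+\Gamma^2)^{-1/2}$ at $h_i=\pm(2d+1)$.

For a real function $f$ of the spins,

$$\mathcal E(f):=\langle f\psi|H-E_0|f\psi\rangle=\Gamma\sum_{\{\sigma,\sigma'\}}\psi(\sigma)\psi(\sigma')\,[f(\sigma)-f(\sigma')]^2,\tag{6}$$

where the sum is over pairs of configurations differing by one flip. The Cauchy–Schwarz inequality in the eigenbasis gives

$$\operatorname{Cov}_\pi(M,f)^2\le\tfrac12\,\mathcal X\,\mathcal E(f).\tag{7}$$

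### D. Classical RFIM background

At $\Gamma=0$ the magnetization changes by jumps, the static avalanches. In that case $s_L$ is, up to constants, the ratio of the second to the first moment of their sizes in a uniform field sweep. At criticality one defines the fractal dimension by $s_L\sim L^{d_f}$.

Tarjus, Baczyk and Tissier [13] found by scaling arguments that

$$d_f=(d+4-\bar\eta)/2\tag{8}$$

below the dimension $d\approx5.1$ at which dimensional reduction is restored. We use Eq. (8) only for the numbers in Sec. VI.

## III. Upper bound on the tunneling action

### A. The gap and the magnetization jump

Let $D_\delta=m(h+\delta)-m(h-\delta)$, with all fields shifted by $\pm\delta$. Let $W=(d+\Gamma)n+\sum_i|h_i|$, so that $W\ge\|H\|$.

**Lemma 1.** For all fields and all $\delta>0$,

$$\omega_1\ge\min\big\{\delta,\ e^{-2}\,\Gamma\,(\Gamma/W)^{D_\delta/2}\big\}.$$

*Proof.* Suppose $\omega_1<\delta$. Split a real first excited state into its positive and negative parts, and normalize them to $\varphi_\pm\ge0$. Neither part vanishes, since the state is orthogonal to $\psi$.

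Put $P=e^{-(H-E_0)/W}$. Pair the eigenvalue equations for $H$ and $P$ with each part. The off-diagonal elements of $H$ are nonpositive and $\|P\|\le1$, so

$$\langle\varphi_\pm|H-E_0|\varphi_\pm\rangle\le\omega_1,\qquad \langle\varphi_+|P|\varphi_-\rangle\le\omega_1/W.\tag{9}$$

Let $F$ be any function that changes by at most 1 under a spin flip. Then $M/2+F$ and $M/2-F$ are increasing.

Let $\pi_\pm$ be the ground-state distribution of $H\mp2\delta F$. Its path measure is a decreasing reweighting of the one with fields $h+\delta$, and an increasing reweighting of the one with fields $h-\delta$. It therefore lies stochastically between the two. Applying this to the two increasing functions in $F=\frac12[(M/2+F)-(M/2-F)]$ gives

$$\pi_+(F)-\pi_-(F)\le D_\delta/2 .$$

Now use $\varphi_\pm$ as a trial state for $H\mp2\delta F$. By Eq. (9), $\pm\langle\varphi_\pm|F|\varphi_\pm\rangle\le\pm\pi_\pm(F)+\omega_1/2\delta$. Hence

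$$\langle\varphi_+|F|\varphi_+\rangle-\langle\varphi_-|F|\varphi_-\rangle\le D_\delta/2+1 .$$

By Kantorovich duality, $\varphi_+^2$ and $\varphi_-^2$ have a coupling $q(\sigma,\sigma')$ under which the Hamming distance $r$ has mean at most $D_\delta/2+1$. Any coupling satisfies $q(\sigma,\sigma')\le\varphi_+(\sigma)\varphi_-(\sigma')$.

Keeping only trajectories that flip each differing spin once gives $P(\sigma,\sigma')\ge e^{-2}(\Gamma/W)^r$. Jensen's inequality then yields

$$\langle\varphi_+|P|\varphi_-\rangle\ge e^{-2}(\Gamma/W)^{D_\delta/2+1}.$$

Together with Eq. (9) this proves the lemma. ∎

### B. Disorder average

Take $\delta=n^{-3}$. If $\max_i|h_i|\le n$, Lemma 1 gives

$$\ln(e+1/\omega_1)\le C(1+D_\delta)\ln L.$$

Since $D_\delta\le2n$, the gap bound of Theorem 1 follows.

The remaining samples have probability at most $2ne^{-n^2/2\Delta}$. On them Lemma 1 gives $\mathcal A\le(CW)^{3n}$, and $\overline{(CW)^{6n}}\le n^{C'n}$. They therefore contribute $O(1)$ to $\overline{\mathcal A}$. Thus

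$$\overline{\mathcal A}\le C\ln L\ \overline{\mathcal X(1+D_\delta)}+C .\tag{10}$$

By monotonicity, $D_\delta\le S_i+r_i$, where

$$r_i=[m^{i+}(h+\delta)-m^{i+}(h)]+[m^{i-}(h)-m^{i-}(h-\delta)].$$

Each partial derivative of $m^{i\pm}$ has mean at most $2n\rho_0$, so $\overline{r_i}\le4\rho_0n^2\delta$. Neither $S_i$ nor $r_i$ depends on $h_i$, and $\int(\partial m/\partial h_i)\,dh_i=S_i\le2n$. Therefore

$$\overline{\mathcal XD_\delta}=\sum_i\overline{\frac{\partial m}{\partial h_i}D_\delta}\le n\rho_0\,\overline{S_i(S_i+r_i)}\le n\rho_0\big(\overline{S_i^2}+8\rho_0\big).$$

Inserting this, or $D_\delta\le2n$, into Eq. (10) and using Eq. (5) proves Theorem 1. ∎

## IV. Rare regions as detectors

From now on $\Lambda=\ln(1/\Gamma)$ is large. Constants $c,C$ depend only on $d$ and $I$. Factors $n^{o(1)}$ refer to $L\to\infty$ at fixed $\Gamma$, and $L$ is taken large.

### A. A rigid block

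Let $Q=\{1,\dots,\ell\}^d$ with $\ell$ odd. Let $Q'\subset Q$ consist of the sites with all coordinates even. The *reading* of the block is

$$R=|Q'|^{-1}\sum_{i\in Q'}Z_i .$$

The block is *steady* when $|R|\ge0.9$. A block that stays steady during a time interval keeps its sign.

**Lemma 2.** There are $c_1,\theta>0$ such that, for large $\Lambda$ and $\ell$, some compact set $\mathcal D\subset[-3/\Lambda,3/\Lambda]^Q$ of volume at least $\Lambda^{-|Q|}$ has the following property.

Take the isolated block in fields $g+u1_{Q'}$, with $g\in\mathcal D$ and $|u|\le u_0=\theta/\ell$, on the time interval $[0,\ell\Lambda]$ with free ends. With probability at least $1-e^{-c_1\Lambda\ell^d}$ it is steady throughout $[\Lambda,(\ell-1)\Lambda]$. If $|u|\ge u_0/2$, the same bound holds with the added requirement that $R$ have the sign of $u$.

The proof is in the Appendix.

### B. Embedding in the lattice

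Let $\ell$ be the smallest odd integer with $c_1\Lambda\ell^d\ge40\ln n$. Let $B$ be the cube of side $\ell+2$ concentric with $Q$. Write $O$ for its complement and $\partial B$ for the sites of $O$ adjacent to $B$.

Let $\nu_i$ count the neighbors of $i\in Q$ in the shell $B\setminus Q$. Let $\mathcal F$ be the set of fields on $B$ with

$$h_i\in[2d,2d+1]\ \text{ on the shell},\qquad (h_i+\nu_i)_{i\in Q}\in\mathcal D .$$

We call $B$ a *detector* if its fields are $h_B+u1_{Q'}$ with $h_B\in\mathcal F$ and $|u|\le u_0$. All such fields lie in $[-2d-1,2d+1]^B$. Let $\rho_*$ be the minimum of the Gaussian density on that cube. Since $|B|\le C\ln L/\Lambda$,

$$p:=\rho_*\operatorname{vol}\mathcal F\ge(C\Lambda)^{-|B|}\ge L^{-\epsilon/2}\tag{11}$$

for a suitable $C_0$.

Place at least $cn/\ell^d$ translates $B_a$ in the torus, with the sets $B_a\cup\partial B_a$ disjoint. Their readings are $R_a$.

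**Lemma 3.** Whatever the other fields are, any $k$ distinct detectors satisfy, for integer $T\ge1$,

$$\mathbb P(\text{each is unsteady at some time in }[0,T])\le(Tn^{-20})^k .$$

A detector with $\pm u\ge u_0/2$ satisfies $\pi(\pm R\ge0.9)\ge1-n^{-20}$.

*Proof.* For each detector choose a unit interval in which it is to be unsteady. There are $T^k$ choices. Center a window of length $\ell\Lambda$ on each chosen interval.

Drop the continuity of the trajectories of $B_a$ at both ends of its window. This can only increase the weight of the event. Given all other trajectories, the weight inside each window is now a separate factor with free ends.

Setting the shell spins to $+1$ never raises the classical energy, because their fields are at least $2d$. The jump weights of all shell trajectories sum to $(2e^{\Gamma\ell\Lambda})^{|B\setminus Q|}\le e^{C\ell^d}$. With the shell at $+1$, the block is the isolated block of Lemma 2. Each restricted factor is therefore at most $e^{(C-c_1\Lambda)\ell^d}$ times the unrestricted factor.

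The total unrestricted weight is the partition function with $2k$ operators inserted. Each is the all-ones matrix on some $B_a$, and has norm $2^{|B|}$. As $\beta\to\infty$, this weight is at most $4^{k|B|}$ times the partition function.

Each detector thus contributes at most $e^{(C'-c_1\Lambda)\ell^d}\le n^{-20}$. The last statement follows in the same way from the last part of Lemma 2. ∎

Put $\zeta=n^{-8}$, and call a density matrix *low* if its energy is at most $E_0+\zeta$. Let $f$ be the indicator of $R\ge0.9$, or of $R\le-0.9$, for a detector. Every pair contributing to Eq. (6) contains an unsteady configuration. Cauchy–Schwarz and Lemma 3 give $\mathcal E(f)\le n^{-9}$. Hence

$$\pi(f)\ge1/5\quad\Longrightarrow\quad f\psi/\|f\psi\|\ \text{is low}.\tag{12}$$

### C. A detector transmits the avalanche

Fix $h_B\in\mathcal F$ and the fields on $O$. Restrict $H$ to the configurations with $\pm R\ge0.9$, and let $E^\pm(u)$ be the two ground energies. Both restricted ground states are unique. Their path measures are obtained by conditioning on $\pm R(t)\ge0.9$ for all $t$.

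The difference $E^+-E^-$ has slope at most $-1.8|Q'|$ in $u$. By Lemma 3 and Eq. (12), $E^\pm\le E^\mp+\zeta$ at $u=\pm u_0/2$. So there is a unique $u^*\in[-u_0,u_0]$ with $E^+=E^-$. By Eq. (12), both restricted ground states are low at $u^*$.

Let $G$ be the magnetization of the $+$ state minus that of the $-$ state at $u^*$. By FKG the two states are stochastically ordered, so $0\le G\le2n$. Write $\mathbb E_O$ for the average over the fields in $O$.

**Lemma 4.** Uniformly in $h_B\in\mathcal F$, we have $\overline{S_i^2}\le n^{o(1)}(1+\mathbb E_OG^2)$.

*Proof.* Add a field $v$ on $\partial B$. Let $m_O^\pm(u,v)$ be the magnetization of $O$ in the two restricted ground states. We first show that, for some $\kappa\in(0,1]$ with $\kappa=n^{-o(1)}$,

$$m_O^+(u,v)\ge m_O^-(u',v+\kappa)\qquad\text{whenever } u_0\ge u\ge u'\ge-u_0.\tag{13}$$

*Step 1: one spin.* Consider a single spin on a time circle of length $\beta\ge4$, in a time-dependent field bounded by $4d+1$. For two times at distance at most 1, let $A$ and $A'$ be the propagators along the short and long arcs.

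Both have nonnegative entries and determinant 1. The covariance of the spin at the two times is therefore at least $4A'_{++}A'_{--}/(\operatorname{Tr}AA')^2$.

The entries of $A$ are bounded. The propagator $A'$ begins and ends with unit-time propagators whose entries lie in $[\Gamma/C,C]$, so its entries are within a factor $C'\Gamma^{-2}$ of each other. The covariance is thus at least $\kappa_0=c\Gamma^4$.

*Step 2: propagation through $B$.* Fix $[-1,1]$-valued trajectories $\xi\ge\xi'$ on $\partial B$. Let $\mu^+$ be the path measure of $B$ with parameters $(\xi,u)$, conditioned on $R\ge0.9$ at all times. Let $\mu^-$ be the one with $(\xi',u')$, conditioned on $R\le-0.9$.

By FKG, $\mu^+$ dominates the unconditioned measure with $(\xi,u)$. That measure dominates the unconditioned one with $(\xi',u')$, which dominates $\mu^-$. Couple $\mu^\pm$ monotonically, and put $D_i(t)=\mu^+(\sigma_i(t))-\mu^-(\sigma_i(t))\ge0$.

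For $i\notin Q'$, the conditioning does not affect the law of $\sigma_i$ given the other spins. Step 1 then gives $D_i(t)\ge\kappa_0\int_JD_j\,dt'$ for every neighbor $j\in B$ and every unit interval $J\ni t$.

Some $j\in Q'$ has $\int_JD_j\,dt'\ge1.8$. Every shell site can be reached from $j$ in at most $C\ell$ steps through $B\setminus Q'$. Hence $D_i(t)\ge\kappa:=\kappa_0^{C\ell}$ on the whole shell. Since $\ell=O((\ln n)^{1/d})$ and $d\ge2$, we have $\kappa=n^{-o(1)}$.

*Step 3: comparison on $O$.* The marginal weight on $O$ is the weight of $O$ alone times a restricted partition function $\mathcal Z^\pm(\xi)$ of $B$. The derivative of $\ln\mathcal Z^\pm$ with respect to $\xi_j(t)$ is the mean of the adjacent shell spin.

For two spin trajectories $\xi,\xi'$, integrate Step 2 along the direction $(\xi'-\xi)_+$. This gives

$$\frac{\mathcal Z^+(\xi\vee\xi')}{\mathcal Z^+(\xi)}\ge\frac{\mathcal Z^-(\xi')}{\mathcal Z^-(\xi\wedge\xi')}\,\exp\Big[\kappa\sum_{j\in\partial B}\int(\xi_j'-\xi_j)_+\,dt\Big].$$

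The last factor compensates the extra field $\kappa$. Holley's criterion and the limit $\beta\to\infty$ give Eq. (13).

*Step 4: the avalanche.* The restricted states are ordered, so $E^+-E^-$ is nonincreasing in $v$. Hence $u^*(v)$ is nonincreasing. Put $f(v)=m_O^-(u^*(v),v)$. Equation (13) gives

$$G(v)\ge f(v+\kappa)-f(v).$$

Let $\hat m^\pm$ be the magnetization of $O$ at $v=0$ with all of $B$ frozen at $\pm1$, and put $S_B=\hat m^+-\hat m^-$. Each site of $\partial B$ has one neighbor in $B$. By monotonicity, $f(v)\ge\hat m^+$ for $v\ge2$, and $f(v)\le\hat m^-$ for $v\le-2$. Integrating over $v\in[-2-\kappa,2]$ and using $G\ge0$ gives

$$\int_{-3}^3G(v)\,dv\ge\kappa S_B .$$

Also $S_i\le S_B+2|B|$ for $i\in B$, whatever the fields in $B$ are. Therefore

$$\overline{S_i^2}\le12\kappa^{-2}\int_{-3}^3\mathbb E_OG(v)^2\,dv+8|B|^2 .$$

It remains to remove $v$. Outside an event of probability $2n^{-3}$, we have $|\sum_{\partial B}h_j|\le(6\Delta|\partial B|\ln n)^{1/2}$. Since $|\partial B|=o(\ln n)$, the shift by $v$ then changes the Gaussian density by a factor $n^{o(1)}$. Thus $\mathbb E_OG(v)^2\le n^{o(1)}\,\mathbb E_OG(0)^2+1$, which proves the lemma. ∎

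## V. Lower bound on the tunneling action

### A. Excluding triple resonances

We use the randomness of the fields as in Wegner's estimate [14] and the isolation lemma [15].

For a box and $r\in\{-1/2,\,1/2,\,3/5\}$, let $e_r(h)$ be the least energy of a density matrix with $\langle R\rangle=r$. Let $\mathcal K_r$ be the set of density matrices with $\langle R\rangle=r$ and energy at most $e_r+\zeta$. Every low state with reading $r$ belongs to $\mathcal K_r$. Changing $u$ shifts all energies at fixed reading equally, so $\mathcal K_r$ does not depend on $u$.

Let $w_{i,r}$ be the maximum minus the minimum of $\langle Z_i\rangle$ over $\mathcal K_r$. Call the box *regular* if $\sum_iw_{i,r}\le1/10$ for each of the three values of $r$.

**Lemma 5.** A box is irregular with probability at most $Cn^{-3}$. If it is regular and $h_B\in\mathcal F$, then

$$G^2\le1+8|Q'|\int_{-u_0}^{u_0}\mathcal X\;1\big[|\langle R\rangle|\le\tfrac12\big]\,du .\tag{14}$$

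*Proof.* Use the two extremal elements of $\mathcal K_r$ as trial states at $h_i\pm\lambda$. This gives

$$\lambda w_{i,r}\le2e_r(h_i)-e_r(h_i+\lambda)-e_r(h_i-\lambda)+2\zeta .$$

The function $e_r$ is concave in $h_i$ with slope in $[-1,1]$. The second difference on the right therefore has Lebesgue integral at most $2\lambda^2$. Taking $\lambda=\sqrt\zeta$ gives $\overline{w_{i,r}}\le Cn^{-4}$. Markov's inequality proves the first claim.

By Lemma 3, the ground-state reading increases through $-1/2$ and $1/2$ at points $u_-<u_+$ of $[-u_0,u_0]$. The ground states at $u_\pm$ lie in $\mathcal K_{\pm1/2}$.

The mixtures of the two restricted ground states at $u^*$ with readings $\pm1/2$ are low, so they also lie in $\mathcal K_{\pm1/2}$. Their magnetizations differ by at least $G/2$. Regularity gives

$$m(u_+)-m(u_-)\ge G/2-1/5 .$$

Since $\chi_{ij}$ is positive semidefinite, $(\partial_um)^2\le\mathcal X\,|Q'|\,\partial_u\langle R\rangle$. By Cauchy–Schwarz,

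$$[m(u_+)-m(u_-)]^2\le|Q'|\int_{u_-}^{u_+}\mathcal X\,du .$$

These two inequalities give Eq. (14). ∎

### B. Many resonant detectors imply slow tunneling

For a given sample, let $U$ be the set of regular detectors with $|\langle R_a\rangle|\le1/2$, and put $N=|U|$.

**Lemma 6.** In every sample, $\mathcal A\ge\mathcal XN/4$.

*Proof.* Since $\mathcal A\ge\mathcal X$, we may assume $N\ge5$. For $a\in U$, Lemma 3 shows that each of the events $\pm R_a\ge0.9$ has $\pi$-probability at least $1/5$.

*Step 1.* For distinct $a,b\in U$, no low state has $\langle R_a-R_b\rangle\ge1.7$.

Suppose $\varrho$ is such a state. Then $\langle R_a\rangle_\varrho\ge0.7$ and $\langle R_b\rangle_\varrho\le-0.7$. Let $r_b\ge-1/2$ be the ground-state reading of $b$.

Mix $\varrho$ with the ground state so that $\langle R_a\rangle=3/5$. The weight of $\varrho$ is at least $1/5$, so the mixture has $\langle R_b\rangle\le r_b-0.04$.

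Alternatively, mix the ground state with its projection on $R_a\ge0.9$, again so that $\langle R_a\rangle=3/5$. This mixture is low by Eq. (12), and has $\langle R_b\rangle\ge r_b$ by FKG.

Both mixtures lie in $\mathcal K_{3/5}$ for box $a$. Regularity allows their values of $\langle R_b\rangle$ to differ by at most $1/(10|Q'|)$, a contradiction.

*Step 2.* Put $\lambda=\zeta/4$ and $T=n^{10}$. The ground state of $H-\lambda(R_a-R_b)$ is low for $H$. By Step 1, its energy for the perturbed Hamiltonian is at least $E_0-1.7\lambda$. The Feynman–Kac formula and the exponential Markov inequality give

$$\mathbb P\big(R_a-R_b\ge1.8\text{ throughout }[0,T]\big)\le e^{-0.1\lambda T}=e^{-n^2/40}.\tag{15}$$

*Step 3.* Let $j(\sigma)$ count the detectors of $U$ with $R_a>0$. Suppose $|j-N/2|\le1$ at time 0. Then the groups with positive and nonpositive readings each have at least $N/2-1$ members.

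Either every member of one group is unsteady at some time in $[0,T]$, or some pair realizes the event in Eq. (15). Lemma 3 and $N\le n$ give

$$\pi(|j-N/2|\le1)\le2^Nn^{-10(N/2-1)}+N^2e^{-n^2/40}\le2n^{10-4N}.$$

For $f=1[j\ge N/2]$, Eq. (6) now gives $\mathcal E(f)\le2n^{11-4N}$.

*Step 4.* By Lemma 3 and Eq. (15), with probability $1-o(1)$ all detectors in $U$ are steady and have the same sign. On that event $f=1[R_a\ge0.9]$, for any $a\in U$. Since $M-R_a$ and $f$ are increasing,

$$\operatorname{Cov}_\pi(M,f)\ge\operatorname{Cov}_\pi(R_a,f)\ge1.8\cdot\tfrac15\cdot\tfrac45-o(1)\ge\tfrac14 .$$

Equation (7) yields $\mathcal X\ge n^{4N-11}/16$.

Finally, the weights $2|M_{k0}|^2/(\omega_k\mathcal X)$ sum to one, and give $\omega_k$ a mean of at most $2n^2/\mathcal X$. The function $\ln(e+1/\omega)$ is convex and decreasing. Hence

$$\mathcal A/\mathcal X\ge\ln(\mathcal X/2n^2)\ge(4N-14)\ln n\ge N. \qquad ∎$$

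### C. Counting the detectors

By Lemma 6,

$$n\chi_L\ln\tau_L=\overline{\mathcal A}\ge\frac14\sum_a\overline{\mathcal X\,1[a\in U]} .$$

In the term for box $a$, change variables by $h\to h+u1_{Q'}$. Restrict to $h_B\in\mathcal F$, bound the Gaussian density on $B$ below by $\rho_*$, and average over $|u|\le u_0$. Regularity does not depend on $u$, so Eq. (14) gives

$$\overline{\mathcal X\,1[a\in U]}\ge\frac{\rho_*}{16u_0|Q'|}\int_{\mathcal F}dh_B\;\mathbb E_O\big[(G^2-1)\,1_{\rm regular}\big].$$

Since $G\le2n$, Lemma 5 shows that dropping the regularity condition changes $\rho_*\int_{\mathcal F}dh_B\,\mathbb E_O[\cdots]$ by at most $C/n$. There are at least $cn/\ell^d$ boxes, and $p\le1$. Lemma 4 therefore gives

$$p\,\overline{S_i^2}\le n^{o(1)}\,(1+\chi_L\ln\tau_L).$$

By Eq. (5) and $\ln\tau_L\ge1$, the 1 on the right can be absorbed. Equation (11) then yields $\ln\tau_L\ge L^{-\epsilon/2-o(1)}s_L$, which proves Theorem 2. ∎

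## VI. Summary of scaling results

Without any scaling assumption, at weak transverse field and large $L$,

$$L^{-\epsilon}s_L\le\ln\tau_L\le C(1+s_L)\ln L .$$

**Activated dynamics.** Equation (5) gives $s_L\ge2\pi\Delta\,\chi_L$. The Efron–Stein inequality [16] gives $\overline{m^2}/n\le\overline{S_i^2}/4$. Suppose the static susceptibilities scale as $\chi_L=L^{2-\eta+o(1)}$ and $\overline{m^2}/n=L^{4-\bar\eta+o(1)}$. Theorem 2 then implies

$$\ln\tau_L\ge L^{\max\{2-\eta,\ \Theta\}-\epsilon-o(1)} .$$

A power-law divergence of the static susceptibility with $2-\eta>\epsilon$ is thus enough to exclude conventional dynamic scaling.

**The exponent.** If $s_L=L^{d_f+o(1)}$ with $d_f>0$, every limit point $\Psi$ of $\ln\ln\tau_L/\ln L$ satisfies

$$d_f-\epsilon\le\Psi\le d_f .$$

The upper bound holds for every $\Gamma$. The critical line is expected to end at the classical critical disorder as $\Gamma\to0$, so Theorem 2 covers its small-$\Gamma$ part. If the exponents are constant along the line, as in Refs. [4,5], letting $\Gamma\to0$ gives

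$$\Psi=d_f .$$

**Comparison with Eq. (2).** The table uses the static exponents of Ref. [5] and Eq. (8).

| $d$ | $\bar\eta$ | Eq. (2), $\sigma=2$ | $\Psi=d_f$ |
|---|---|---|---|
| 3 | 1.11 | 4.35 | 2.95 |
| 4 | 0.42 | 5.39 | 3.79 |
| 5 | 0.048 | 5.95 | 4.48 |

Every entry in the third column exceeds $d$. By Theorem 1 there are no excitations below $\exp(-CL^d\ln L)$, apart from samples of probability at most $2ne^{-n^2/2\Delta}$. The exclusion of these values therefore does not depend on our definition of $\tau_L$, on weak $\Gamma$, or on any static scaling assumption.

## VII. Conclusions and outlook

The tunneling action in the QRFIM is governed by the number of spins that an avalanche reverses. Monotonicity limits the cost to a logarithm per reversed spin. In the other direction, rare rigid regions take part in large avalanches in sufficient numbers, and each one multiplies the tunneling time. The first fact corrects the exponent of Ref. [5]. The second proves the activated scenario of Refs. [4,5] at weak transverse field, given static power laws.

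We have not proved the static power laws themselves, and removing $\epsilon$ uses universality. The lower bound concerns the spectral mean in Eq. (3). Under single-parameter activated scaling this mean has the same exponent as the median, but we have not bounded the median from below. Positive temperature and the dissipative kernels $\sigma\ne2$ of Ref. [5] are not treated.

A natural next step is to find which part of the truncation or regulator in Ref. [5] produces $\Psi>d$. Theorem 1 provides a test that any improved flow must pass.

## Appendix: Proof of Lemma 2

We use Pirogov–Sinai theory with truncated weights [17], in its space-time form [18] and with free spatial boundaries [19]. The additional step is to tune the inhomogeneous fields. Until Sec. 4, $u=0$ and $|\Lambda g_i|\le3$.

### 1. Contours

Divide the time line of each site into cells of length $\Lambda$, indexed by $Q\times\mathbb Z$. Cells are adjacent at sup-distance one. A *layer* is a set of cells with the same time index, and a *column* is a set of cells with the same site.

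A cell has type $+$, $-$ or $0$, according as the spin is constantly $+1$, constantly $-1$, or jumps. It is *correct* if it and all adjacent cells have the same nonzero type. A *contour* $\gamma$ is a connected component of incorrect cells, together with their types. We give aligned bonds zero energy.

Every incorrect cell is within distance one of a defect, of which there are two kinds:

- a cell of type 0, with weight at most $2(e^{\Gamma\Lambda}-1)\le e^{-\Lambda/2}$;
- a bond between cells of opposite constant spin, with weight $e^{-2\Lambda}$.

The fields contribute at most $e^3$ per cell. A contour therefore has weight $w(\gamma)\le e^{-\alpha|\gamma|}$ with $\alpha=c\Lambda$. At most $C^k$ contours of size $k$ contain a given cell.

Call $\gamma$ *small* if it misses some column. Its complement then has one infinite component, and the other components form its interior. The *hull* of $\gamma$, meaning $\gamma$ together with its interior, lies in the columns and layers that $\gamma$ meets. It thus has at most $|\gamma|^2$ cells.

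In each complementary component, the cells adjacent to $\gamma$ form a connected set [20], so they have a common sign. Let $V_\gamma$ be the union of the interior components whose sign is opposite to the exterior sign $s$.

Let $Z^s(V)$ be the partition function in $V$ with exterior sign $s$ and only small contours, none adjacent to the complement of $V$. We use it only when no small hull can enclose a component of that complement. The usual recursion gives

$$Z^s(V)=e^{s\Lambda g(V)}\sum_{\{\gamma\}}\prod_\gamma K^s(\gamma),\qquad K^s(\gamma)=w(\gamma)\,e^{-s\Lambda g(\gamma)}\,\frac{Z^{-s}(V_\gamma)}{Z^{s}(V_\gamma)} .$$

The sum is over mutually nonadjacent small contours of exterior sign $s$, and $g(V)$ is the sum of $g$ over the cells of $V$.

### 2. Tuning the fields

Truncate the weights to $\hat K^s=\min\{K^s,e^{-\alpha|\gamma|/2}\}$.

We use the Kotecký–Preiss theorem [21] in the following form. For complex weights bounded by $e^{-\alpha|\gamma|/4}$ and large $\alpha$, the logarithm of the contour sum is an absolutely convergent sum over clusters. The clusters containing a given cell contribute at most $e^{-\alpha/8}$ in absolute value.

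Share each cluster equally among its cells. For the weights $\hat K^s$ this defines free energies $\phi_i^s(g)$ per cell, independent of time, with $|\phi_i^s|\le e^{-\alpha/8}$.

As a function of $\Lambda g$ in the sup norm, $\ln K^s(\gamma)$ has Lipschitz constant at most $C|\gamma|^2$. Hence $\hat K^s(\gamma)$ has Lipschitz constant at most $C|\gamma|^2e^{-\alpha|\gamma|/2}$. Cauchy's estimate in the weights shows that $\phi_i^s$ has Lipschitz constant at most $Ce^{-\alpha/8}$. Define

$$y_i=\Lambda g_i+\tfrac12(\phi_i^+-\phi_i^-),\qquad \bar\phi_i=\tfrac12(\phi_i^++\phi_i^-).$$

The map $\Lambda g\mapsto y$ is the identity plus a map whose size and Lipschitz constant are at most $1/2$. By the contraction principle its image contains $[-2,2]^Q$. It expands volumes by at most $2^{|Q|}$.

Fix a nearest-neighbor path visiting each site of $Q$ once. Let $\mathcal D$ consist of those $g$ for which all partial sums of $y$ along the path lie in $[-1,1]$. The corresponding $y$ fill a subset of $[-2,2]^Q$ of volume $2^{|Q|}$. Hence $\operatorname{vol}\mathcal D\ge\Lambda^{-|Q|}$.

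Take $g\in\mathcal D$. Each segment of the path contributes at most 2 to a sum of $y$. Layer by layer, this gives $|y(V_\gamma)|\le C|\gamma|$.

If no contour in $V$ is truncated, the cluster expansion gives

$$\ln Z^s(V)=\bar\phi(V)+s\,y(V)+O(|\partial V|).\tag{A1}$$

Induct on the size of the hull. Applying Eq. (A1) to $V_\gamma$ gives $K^s(\gamma)\le e^{-(\alpha-C)|\gamma|}\le e^{-\alpha|\gamma|/2}$. No contour is therefore truncated, and Eq. (A1) holds throughout.

### 3. Steadiness

The time interval consists of $\ell$ layers. Add the two end layers to the set of incorrect cells. Let $Y$ be the union of the resulting components that meet every column, and put $k=|Y|-2|Q|$. Each component $V$ of the complement of $Y$ has a sign $s_V$ and contains only small contours.

Fix $Y$ and the types of its cells. The defect bound and Eq. (A1) bound the total weight by

$$e^{-\alpha k+C|Y|}\,e^{\Phi},$$

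where $\Phi$ is the sum of $\bar\phi$ over all cells. Here we used $|\sum_Vs_V\,y(V)|\le2(\ell+|Y|)$, which again follows by cutting the path into segments.

Every component of $Y$ meets a fixed column, so there are at most $2^\ell C^{|Y|}$ choices of $Y$ and its types. For $k=0$, each sign has weight at least $e^{\Phi-C|Q|}$. Consequently:

- for any fixed $c_2>0$ and large $\Lambda$, the event $k\ge c_2|Q|$ has probability at most $e^{-c\Lambda|Q|}$;
- each sign occurs, together with $k=0$, with probability at least $e^{-C|Q|}$.

Suppose $k<c_2|Q|$. Some inner layer contains at most $2c_2\ell^{d-1}$ cells of $Y$. A subset of $Q$ with at most $|Q|/2$ sites has size at most $C\ell$ times its edge boundary [22]. The minority sign in this layer therefore occupies at most $Cc_2|Q|$ cells.

For small enough $c_2$, there is thus a sign $s$ such that all but $|Q'|/40$ columns lie in a component of sign $s$ between the end layers.

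If $sR<0.9$ at some time in an inner layer, more than $|Q'|/20$ spins are wrong. The external small contours meeting that layer must then have total size at least $|Q'|/40$.

Given $Y$ and its types, a prescribed family of contours is external with probability at most $\prod K^{s_V}(\gamma)$. The probability of failure in some layer is therefore at most

$$\ell\,e^{-\alpha|Q'|/160}\prod_{\gamma\text{ meeting a given layer}}\big(1+e^{-\alpha|\gamma|/4}\big)\le e^{-c\Lambda|Q|}.$$

So at $u=0$ the block fails to be steady with probability at most $e^{-c_3\Lambda|Q|}$, for some $c_3>0$. It is steady with either prescribed sign with probability at least $e^{-C|Q|}$.

### 4. The field $u$

The field $u$ reweights trajectories by $\exp(u|Q'|\int R\,dt)$, which is at most $e^{\theta\Lambda|Q|}$. A steady trajectory of sign $s$ has

$$s\int R\,dt\ge[0.9(\ell-2)-2]\Lambda\ge\ell\Lambda/2 .$$

Keeping the steady trajectories with the sign of $u$ shows that the normalization is at least $e^{-C|Q|}$.

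With $\theta=c_3/2$, the unsteady trajectories have probability at most $e^{(C-c_3\Lambda/2)|Q|}$. If $|u|\ge u_0/2$, the steady trajectories of the wrong sign have probability at most $e^{C|Q|-\theta\Lambda|Q'|/4}$. For large $\Lambda$ these bounds prove Lemma 2. ∎
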